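# Collective Excitations of Self-Gravitating Bose–Einstein Condensates beyond the Thomas–Fermi Limit: Surface Corrections to the Breathing and Anisotropic Modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-mass behavior of the collective frequencies of a self-gravitating Bose–Einstein condensate (BEC) obeying the Gross–Pitaevskii–Poisson (GPP) equations with repulsive interaction. We prove that the Bogoliubov spectrum of each multipole converges to the pulsation spectrum of the $n=1$ polytrope. For every mode we then obtain the relative corrections of order $\ln M/M$ and $1/M$, where $M$ is the total mass, as explicit functionals of the limiting mode. No cutoff or fitted parameter enters. The logarithmic term lowers every radial frequency and raises the fundamental frequency of every multipole $l\ge2$. The ratio of the breathing to the quadrupole frequency, given as $\sqrt{5/2}$ by the Thomas–Fermi sum rules, therefore depends on the mass and approaches its limit from below. We also obtain the kinetic energy of the equilibrium state, including its constant term.

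## 1. INTRODUCTION

If dark matter consists of ultralight bosons, the core of a halo may be a BEC confined by its own gravity [1,2]. Its collective modes differ from those of a laboratory condensate because the confining potential moves with the density. Their frequencies carry information on the mass and scattering length of the bosons.

Giovanazzi et al. [3] estimated the breathing and quadrupole frequencies by sum rules. Asakawa, Ishihara and Tsubota [4] studied both modes by simulation and by a variational method based on the Thomas–Fermi (TF) profile. They found frequencies proportional to $\sqrt M$, with a ratio consistent with $\sqrt{5/2}$. Their kinetic energy contains a cutoff, and they left the first correction to the TF approximation as an open problem. The Bogoliubov equations have also been solved numerically [5,6], most recently with baryons or a central black hole [7,8]. Reference [8] shows that the trial motions behind the sum rules overestimate the two frequencies by different amounts.

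The obstacle to an analytical correction is the surface, where ordinary perturbation theory in the quantum pressure diverges. For trapped condensates the surface is described by a Painlevé II layer [9,10], which has been justified rigorously [11,12] and applied to excitations by matched asymptotics [13]. Convergence of the Bogoliubov eigenvalues was proved for a one-dimensional harmonic trap in [14]. The same layer occurs in a self-gravitating core [15]. To our knowledge, its effect on the frequencies of such a core has not been derived.

In this work we derive that effect for all modes, with proofs. Besides the bulk quantum pressure, two contributions enter at order $1/M$: the gravitational field of the layer, and the relaxation of the layer under the strain of the mode. The results concern linear oscillations, with the multipole and the mode number fixed as $M\to\infty$.

Section 2 describes the model and states the main result. Section 3 treats the equilibrium state, and Sec. 4 proves the frequency formula. The breathing and anisotropic modes are examined in Secs. 5 and 6, and Sec. 7 concludes.

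## 2. MODEL AND COLLECTIVE MODES

### 2.1 GROSS–PITAEVSKII–POISSON MODEL AND THE EQUILIBRIUM STATE

Consider bosons of mass $m$ and scattering length $a>0$, with TF radius $R_{\rm TF}=\pi(\hbar^2a/Gm^3)^{1/2}$. We measure length in units of $R_{\rm TF}/\pi$, mass density in units of $\pi M/4R_{\rm TF}^3$, and squared frequency in units of $\pi^2GM/R_{\rm TF}^3$. With $\mathcal G=(-\Delta)^{-1}$, the GPP equations become

$$
i\sqrt{2h}\,\partial_t\psi=-h\Delta\psi+(|\psi|^2-\mathcal G|\psi|^2)\psi,\qquad \int|\psi|^2d^3x=4\pi^2,\qquad h=\frac{\pi\hbar}{2M\sqrt{Gma}}. \tag{1}
$$

The equilibrium state minimizes

$$
E=K+\tfrac12\langle\rho,\rho\rangle-\tfrac12\langle\rho,\mathcal G\rho\rangle,\qquad K=h\int|\nabla\psi|^2d^3x,\qquad \rho=|\psi|^2,
$$

at fixed mass. A positive, radial, decreasing minimizer exists [16], and our results hold for any such minimizer. It satisfies

$$
h\Delta\psi=(\rho-p)\psi,\qquad p=\mu+\mathcal G\rho . \tag{2}
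$$

For $h=0$ the unique radial minimizer is the $n=1$ polytrope [1]:

$$
\rho_0=P\,1_B,\qquad P=\frac{\sin r}{r},\qquad B=\{r<\pi\}.
$$

Then $\mu=-1$, and $p$ equals $p_0=P$ in $B$ and $p_0=\pi/r-1$ outside.

### 2.2 LINEAR OSCILLATIONS

We fix a real spherical harmonic $Y$ of degree $l$ with $\int Y^2d\Omega=1$, and put $\ell=l(l+1)$. A field proportional to $Y$ and its radial factor share one symbol, and primes denote radial derivatives. The symbol $\int_BF$ means $\int_0^\pi F\,r^2dr$. If $F$ is bilinear in such fields, its angular integral is understood.

For a density perturbation $n$, the Bogoliubov equations read $\omega^2n=AHn$. Here $A=-\nabla\cdot\rho\nabla$, and $H$ is the Hessian of the energy:

$$
H[n]=H_{\rm loc}[n]-\langle n,\mathcal Gn\rangle,\qquad H_{\rm loc}[n]=\int\Big(n^2+\frac h2\rho\,\Big|\nabla\frac n\rho\Big|^2\Big)d^3x . \tag{3}
$$

The form domain $\mathcal D$ consists of the functions $n=2\psi f$ with $f\in H^1$ in the sector of $Y$ and $\int n\,d^3x=0$. The operator $AH$ is self-adjoint for the norm $\|n\|_*^2=\langle n,A^{-1}n\rangle$. We call the min–max values of $H[n]/\|n\|_*^2$ the squared frequencies $\lambda_k(h)$.

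Setting $h=0$ and $\rho=P$ on $B$ gives the pulsation problem of the polytrope [17,18]. Its eigenvalues $\lambda_k$ are discrete and tend to infinity. A mode consists of a displacement potential $U=u(r)Y$, a density $\sigma$ and a potential $w$, with

$$
\sigma=-\nabla\cdot(P\nabla U),\qquad \sigma-w=\lambda U,\qquad w=\mathcal G(\sigma1_B). \tag{4}
$$

For $l=0$ the second equation fixes the additive constant in $U$. This is possible because $\lambda=0$ would force $\sigma\propto P$, which has nonzero mass.

The modes are smooth on $\overline B$. In the interior this is elliptic regularity. At the surface, the equation

$$
r^2Pu'=\int_r^\pi(\sigma r_1^2-\ell Pu)\,dr_1 \tag{5}
$$

shows first that $u$ is bounded, and then that $u$ has one more derivative than $\sigma$. Since $\sigma=\lambda U+w$, the argument can be iterated.

We use the notation

$$
\xi=\nabla U,\qquad D=\Delta U,\qquad \Theta=U_{ij}U_{ij}-D^2,\qquad \mathcal I=\int_BP|\xi|^2 ,
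$$

where subscripts are Cartesian derivatives.

### 2.3 MAIN RESULT

Define the layer thickness $\delta$ and the logarithm $L$ by

$$
\delta=(\pi h)^{1/3},\qquad c_0=\tfrac1{24}\ln2+\zeta'(-1),\qquad L=\ln\frac\pi\delta-8c_0=\frac13\ln\frac{\pi^2}{2h}-8\zeta'(-1). \tag{6}
$$

Let $T(r)$ be the regular radial solution of

$$
(\Delta+1)T=\ln P\ \text{ in }B,\qquad T'(\pi)=-\frac4{3\pi}. \tag{7}
$$

It is unique because $P'(\pi)\ne0$. Green's identity with $P$ gives

$$
T_\pi:=T(\pi)=\frac1\pi\int_BP\ln P=\ln\frac2\pi-1+\frac{\mathrm{Si}(\pi)}\pi .
$$

**Theorem 1.** *For each $l$ and $k$, $\lambda_k(h)\to\lambda_k$ as $h\to0$. If $\lambda=\lambda_k$ is simple in its sector, then*

$$
\lambda_k(h)=\lambda+h\,\frac{\alpha L+\beta}{\mathcal I}+o(h), \tag{8}
$$

*where*

$$
\alpha=\frac\lambda2\int_B\Theta=\frac\lambda2\Big[2\ell uu'-2\pi u'^2-\frac{\ell u^2}\pi\Big]_{r=\pi}, \tag{9}
$$

$$
\begin{aligned}
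\beta={}&\lambda\int_B\Big[\tfrac12\Theta\ln P+\tfrac12D^2-\tfrac14(T-T_\pi)\Delta|\xi|^2\Big]\\
&+\frac14\int_B\frac{\sigma^2-\pi^2\sigma(\pi)^2P'^2}{P}+\frac\pi6\Big[(\ell+2)\sigma^2-\pi^2\sigma'^2\Big]_{r=\pi}.
\end{aligned} \tag{10}
$$

*If $\lambda$ is multiple, the shifts are, up to $o(h)$, the eigenvalues of the quadratic form $h(\alpha L+\beta)$ relative to $\mathcal I$ on its eigenspace.*

All integrals in (10) converge. For a translation ($l=1$, $\lambda=0$, $\sigma=P'$), both $\alpha$ and $\beta$ vanish, as symmetry requires. The second form of (9) follows from $\Theta=\nabla\cdot(\frac12\nabla|\xi|^2-D\xi)$.

## 3. EQUILIBRIUM STATE BEYOND THE THOMAS–FERMI APPROXIMATION

Throughout, $c$ and $C$ are positive constants independent of small $h$, and $p_\pm=\max(\pm p,0)$.

### 3.1 SURFACE LAYER

Let $\nu(X)$ be the unique positive solution of $\nu''=(\nu^2-X)\nu$ with $\nu(-\infty)=0$ and $\nu\sim\sqrt X$ at $+\infty$ [19]. It satisfies $\nu=\sqrt X\,(1+O(X^{-3}))$, and this expansion may be differentiated. Put

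$$
Q_\nu=\nu'^2-\tfrac12(\nu^2-X)^2+\tfrac12X_-^2,\qquad\text{so that}\quad Q_\nu'=\nu^2-X_+ .
$$

The Tracy–Widom distribution [20] obeys $-2\ln F_2(-X)=\int_{-\infty}^X(X-t)\nu(t)^2dt$. Its left tail is [21]

$$
\ln F_2(-X)=-\tfrac1{12}X^3-\tfrac18\ln X+c_0+o(1).
$$

Moreover, $(\nu\nu'-XQ_\nu)'=3(\nu'^2-Q_\nu)$, and $\nu\nu'-XQ_\nu\to\frac14$ at $+\infty$. Hence

$$
\int_{-\infty}^XQ_\nu=\tfrac14\ln X-2c_0+o(1),\qquad \int_{\mathbb R}(\nu'^2-Q_\nu)=\frac1{12}. \tag{11}
$$

**Lemma 2.** *As $h\to0$, $p\to p_0$ in $C^1$, $p''$ stays bounded, and the zero $R$ of $p$ tends to $\pi$. With $x=R-r$ and $d=|x|+\delta$,*

$$
\begin{aligned}
&cd\le\rho\le Cd &&(r\le R+\delta),\\
&|\rho-p|\le Chd^{-2},\qquad |\psi'|\le Cd^{-1/2} &&(r\le R),\\
&|\psi'-(\sqrt p)'|\le Ch^{1/2}x^{-2} &&(x\ge\delta),\\
&\psi+\delta|\psi'|\le C\delta^{1/2}e^{-c|x|/\delta} &&(r\ge R).
\end{aligned} \tag{12}
$$

*In addition, $(\pi/\delta)^{1/2}\psi(R-\delta X)\to\nu(X)$ in $C^2_{\rm loc}$.*

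*Proof. Convergence.* Smooth approximations of $\sqrt{\rho_0}$ show that $\limsup E$ is at most the TF minimum. At fixed mass $\langle\rho,\mathcal G\rho\rangle\le C\|\rho\|_2^{2/3}$, so $\|\rho\|_2$ is bounded. Monotonicity then gives $\rho\le C\min(r^{-3/2},r^{-3})$.

By Helly's theorem, subsequences converge almost everywhere and in $L^{6/5}$. Any limit has mass at most $4\pi^2$ and TF energy at most that of $\rho_0$. The TF minimum is a negative constant times the squared mass, so the limit is $\rho_0$.

It follows that $K\to0$, $\rho\to\rho_0$ in $L^1\cap L^2$, $\mu\to-1$, and $p\to p_0$ uniformly. Equation (2) at the origin gives $\rho\le p(0)$. The radial equation $-\Delta p=\rho$ then yields the statements about $p$. In particular, $p$ is comparable to $x$ for $r\le R$.

*Upper barrier.* At a maximum of a ratio $\phi_1/\phi_2$ of positive functions, $\Delta\phi_1/\phi_1\le\Delta\phi_2/\phi_2$. Let $S(p)>0$ solve $S-p=kh/S^2$, with $k=\sup|\nabla p|^2$. Then $0<S_p<1$ and $S_{pp}\le3/(4S)$. Since $\Delta p\le0$, we get $\Delta\sqrt S/\sqrt S\le k/S^2$. At the maximum of $\psi/\sqrt S$, Eq. (2) gives $\rho-p\le S-p$. Thus $\rho\le S$ everywhere.

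*Lower barrier.* For a new constant $k$, take $\phi=\sqrt p\,(1-kh/p^3)^2$ on $\{p^3>kh\}$. With $y=kh/(p^3-kh)$,

$$
p^2\,\frac{\Delta\phi}\phi=|\nabla p|^2\big(18y^2-18y-\tfrac14\big)-p\rho\big(\tfrac12+6y\big)\ge-C .
$$

Here $C$ is independent of $k$ once $h$ is small, because $|\nabla p|\ge c$ wherever $y\ge1$. Choose $k\ge C$. At the maximum of $\phi/\psi$ we have $\rho\ge p-kh/p^2\ge\phi^2$. Thus $\rho\ge\phi^2\ge p-4kh/p^2$ on the whole set.

*Remaining estimates.* The barriers, together with Harnack's inequality in the variable $X=x/\delta$, give the bounds on $\rho$ and $\rho-p$. For $r\ge R+C\delta$ we have $(r\psi)''\ge\delta^{-2}r\psi$, which gives the exponential decay. The rescaled equation bounds $\psi'$ in the layer and outside it.

For $x\ge\delta$ we have $|\psi-\sqrt p|\le Chx^{-5/2}$ and $|\Delta(\psi-\sqrt p)|\le Cx^{-3/2}$. The interior gradient estimate on balls of radius $\frac12(h/x)^{1/2}$ gives the third line of (12). Finally, $p'(R)\to-1/\pi$, so every limit of the rescaled $\psi$ solves the problem that defines $\nu$. ∎

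### 3.2 GRAVITATIONAL POTENTIAL AND KINETIC ENERGY

Define the finite part

$$
\mathrm{Pf}\!\int_B\frac FP=\lim_{\tau\to0}\Big[\int_{P>\tau}\frac FP\,r^2dr+\pi^3F(\pi)\ln\tau\Big].
$$

For a smooth vector field $V$, integration by parts gives

$$
\int_B\ln P\;\nabla\cdot V=-\mathrm{Pf}\!\int_B\frac{V_rP'}P . \tag{13}
$$

In particular, $\mathrm{Pf}\int_BP'^2/P=\pi T_\pi$.

**Proposition 3.** *Let $q=p-p_0$ and $q_\infty=\mu+1$. Then*

$$
\frac qh\to\frac14(1+T-\ln P)\ \text{ in }L^1(B),\qquad q_\infty=\frac h4(1+T_\pi+L)+o(h). \tag{14}
$$

*For bounded $F$ that is Lipschitz near $r=\pi$,*

$$
\int_0^\infty\psi'^2F\,r^2dr=\frac14\,\mathrm{Pf}\!\int_B\frac{P'^2F}P+\frac\pi4\Big(L+\frac13\Big)F(\pi)+o(1). \tag{15}
$$

*Proof. A flux identity.* Write $\rho-\rho_0=e+\theta q$, where $e=\rho-p_+$ and $0\le\theta\le1$. We may take $\theta=0$ for $r>\max(R,\pi)$, and $\theta\to1_B$ almost everywhere. Put

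$$
Q=h\psi'^2-\tfrac12(\rho-p)^2+\tfrac12p_-^2 .
$$

Equation (2) gives $Q'=p'e-4h\psi'^2/r$. Since the two masses agree, $r^2q'=\int_r^\infty(e+\theta q)r_1^2dr_1$. Substituting for $e$ and integrating by parts, with $(r^2/p')'=4r/p'+r^2\rho/p'^2$, we obtain

$$
r^2q'=-\frac{r^2Q}{p'}+J,\qquad J(r)=\int_r^\infty\Big[\frac{4r_1}{p'}(h\psi'^2-Q)-\frac{r_1^2\rho Q}{p'^2}+r_1^2\theta q\Big]dr_1 . \tag{16}
$$

*Bounds on $q$.* For $r\le R$, Lemma 2 gives $|Q|\le Ch/d$ and $|h\psi'^2-Q|\le Ch^2/d^4$. Both quantities decay exponentially outside. Therefore $\int_r^\infty e\,r_1^2dr_1=O(h/d)$ for $r\le R$, where for $r\le1$ we use $e=O(h)$.

Now integrate $-\Delta q-\theta q=e$ outward from the origin. Gronwall's inequality gives $q=q(0)P_\theta+q_1$. Here $P_\theta$ is the regular homogeneous solution with $P_\theta(0)=1$, and $P_\theta\to P$ on $B$. The remainder obeys $|q_1|\le Ch(1+|\ln d|)$ for $r\le R$, and $|q_1|\le Ch|\ln h|$ for $R\le r\le4$.

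Equality of the masses requires $\int\theta q\,r^2dr=O(h)$, while $\int\theta P_\theta r^2dr\to\pi$. Hence $q=O(h\ln h)$ and $R-\pi=O(h\ln h)$. Using the mass condition once more gives $q(0)=O(h)$. Thus

$$
\begin{aligned}
&|q|\le Ch(1+|\ln d|),\qquad |q'|\le Ch/d &&(r\le R),\\
&|q-q_\infty|+\delta|q'|\le Che^{-c|x|/\delta} &&(r\ge R).
\end{aligned} \tag{17}
$$

*The limit of $q/h$.* By (17), subsequences of $q/h$ converge locally uniformly in $B$ and in $L^1(B)$ to some $q_*$. For fixed $0<r<\pi$, we have $Q/h\to P'^2/4P$. In the layer, $\pi\delta Q/h\to Q_\nu$. By (11) and dominated convergence, the first term of $J/h$ tends to $-\pi/3$. Equation (16) becomes

$$
r^2q_*'=-\frac{r^2P'}{4P}-\frac\pi3+\int_r^\pi\Big(q_*-\frac14\Big)r_1^2dr_1 .
$$

For $q_*=\frac14(1+T-\ln P)$ this is exactly (7). The limit is therefore unique, and $J/(hr^2)\to T'/4$ boundedly on $[1,\pi)$.

*The constants.* For $x\ge k\delta$, Lemma 2 gives

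$$
-\frac Q{p'}=-\frac{hp'}{4p}+O\big(h\delta^{3/2}x^{-5/2}\big).
$$

We integrate this up to $x=k\delta$, where $p=(k\delta/\pi)(1+o(1))$, and use (11) for $x<k\delta$. Letting $h\to0$ and then $k\to\infty$, we find

$$
\int_r^\infty\Big(-\frac Q{p'}\Big)dr_1=\frac h4\big(\ln P(r)+L\big)+o(h).
$$

Integrating $q'$ from $r$ to $\infty$ by (16) now gives $q_\infty$.

The same splitting proves (15). For $x>k\delta$, we may replace $\psi'^2$ by $P'^2/4P$, with integrated error $O(k^{-3/2})+o(1)$ by (12) and (17). The region $x<k\delta$ contributes $\pi F(\pi)\int_{-\infty}^k\nu'^2+o(1)$, which (11) evaluates. ∎

Taking $F=1$ and restoring units gives

$$
K=\frac{\pi^2\hbar^2M}{8m^2R_{\rm TF}^2}\Big[L+T_\pi+\frac13+o(1)\Big]. \tag{18}
$$

This determines the cutoff $\Lambda$ of Ref. [4]:

$$
\pi(1-\Lambda)\sim e^{8c_0-1/3}\,\delta\approx0.240\,\delta .
$$

It scales as $M^{-1/3}$, whereas the coherence-length estimate scales as $M^{-1/2}$. The number $0.240$ agrees with the layer constant found numerically for traps [10].

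## 4. FREQUENCY SHIFT OF A GENERAL MODE

### 4.1 CONVERGENCE OF THE SPECTRUM

Let $\mathcal L=-h\Delta+\rho-p$. Then $\langle\psi\varphi,\mathcal L\psi\varphi\rangle=hA[\varphi]\ge0$, where $A[\varphi]=\int\rho|\nabla\varphi|^2d^3x$. Put $\bar d=\min(d,1)$ and $\varpi=\rho/\bar d$; the weight $\varpi$ is bounded.

We have $H_{\rm loc}[2\psi f]=2\langle f,(\mathcal L+2\rho)f\rangle$. Keeping only a small fixed multiple of $\mathcal L$ and using (12), we obtain

$$
H_{\rm loc}[2\psi f]\ge c\int\big(h|\nabla f|^2+\bar df^2\big)d^3x,\qquad\text{hence}\quad H_{\rm loc}[n]\ge c\int\frac{n^2}\varpi\,d^3x . \tag{19}
$$

Since $A\le-\|\rho\|_\infty\Delta$, we also have

$$
\langle n,\mathcal Gn\rangle\le C\|n\|_*^2 . \tag{20}
$$

**Lemma 4.** *Suppose $n_h\in\mathcal D$ and $H_{\rm loc}[n_h]\le C$. Along a subsequence, $n_h$ converges weakly in $L^2$ to a function $n_0$ of zero mass supported in $B$. Moreover, $\|n_h\|_*\to\|n_0\|_*$ and $\langle n_h,\mathcal Gn_h\rangle\to\langle n_0,\mathcal Gn_0\rangle$.*

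*Proof.* Let $A[\varphi]\le1$. For $l=0$, normalize $\varphi$ to have zero mean on the unit ball. Then $\varphi$ is bounded in $H^1$ on compact subsets of $B$. Cauchy–Schwarz and $\rho\ge cd$ give $\varphi(r)^2\le C(1+|\ln d|)$ for $1\le r\le R+\delta$.

Let $\eta$ rise linearly from $0$ at $R$ to $1$ at $R+\delta$. Then

$$
\int_{r>R+\delta}\varpi\varphi^2\le\frac C{\delta^2}\int(-p)\rho\,\eta^2\varphi^2\le\frac{Ch}{\delta^2}A[\eta\varphi]\le C\delta|\ln\delta| .
$$

Thus $\int\varpi\varphi^2\le CA[\varphi]$, and no part of this integral concentrates at the surface or outside it. By Rellich's theorem, $\sqrt\varpi\,\varphi_h$ converges in $L^2$ along a subsequence whenever $A[\varphi_h]$ is bounded.

By (19), $n_h/\sqrt\varpi$ is bounded in $L^2$. Since $\varpi$ is bounded and decays exponentially outside the layer, this gives the weak limit, its support and mass, and the convergence of the gravitational energy. It also shows that $\varphi_h=A^{-1}n_h$ has bounded $A[\varphi_h]$.

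Testing against smooth functions, we see that the limit $\varphi_0$ solves $-\nabla\cdot P\nabla\varphi_0=n_0$ with the natural boundary condition. Therefore

$$
\|n_h\|_*^2=\langle n_h/\sqrt\varpi,\sqrt\varpi\,\varphi_h\rangle\to\langle n_0,\varphi_0\rangle=\|n_0\|_*^2 .\qquad∎
$$

For fixed $n\in C_c^\infty(B)$ of zero mass, $H[n]$ and $\|n\|_*$ tend to their TF values. Such functions are dense in the TF form domain, so $\limsup\lambda_k(h)\le\lambda_k$.

Conversely, take a $*$-orthonormal basis of a nearly optimal $k$-dimensional subspace. By (20), Lemma 4 applies to it. The limits are orthonormal, and $H$ is lower semicontinuous along the sequence. Hence $\liminf\lambda_k(h)\ge\lambda_k$.

This proves the first statement of Theorem 1. Since $\lambda_k\to\infty$, the eigenvalues tending to a given $\lambda$ are separated from the rest of the spectrum by a fixed gap.

### 4.2 TRIAL STATE AND RELAXATION OF THE SURFACE

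Extend the TF function $u$ smoothly to a function supported in $r<4$, linearly on the eigenspace. As in stellar perturbation theory [17], we displace the exact equilibrium by $\xi$:

$$
n_1=AU=-\xi\cdot\nabla\rho-\rho D .
$$

By (12) and (17),

$$
\|n_1\|_*^2=\mathcal I+O(\delta^2),\qquad \|n_1-\sigma1_B\|_{L^1}=O(\delta).
$$

The function $Hn_1$ is the variation of $\rho-\mathcal G\rho-h\Delta\psi/\psi$ under the change $-\xi\cdot\nabla\psi-\frac12D\psi$ of $\psi$. Using (2), we find

$$
Hn_1=-z-\rho D+h\Big[\frac12\Delta D+\frac{2\nabla D\cdot\nabla\psi+2U_{ij}\psi_{ij}}\psi\Big],\qquad z=\mathcal Gn_1+\xi\cdot\nabla p .
$$

The potential $z$ satisfies

$$
-\Delta z=-\rho D-\nabla D\cdot\nabla p-2U_{ij}p_{ij}.
$$

Let $z_0$ be the same quantity built from $\rho_0$ and $p_0$. By (4), the function $\varrho=-z_0-p_0D-\lambda U$ vanishes in $B$. Its radial factor is $C^{2,1}$ across the surface, so it is $O((r-\pi)^3)$ outside.

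Put $b=2u''-D$ and $\tilde z=z-z_0$. Substituting $\rho=p_0+q+h\Delta\psi/\psi$, we obtain the residual

$$
\mathcal R:=Hn_1-\lambda U=-\tilde z-qD+\varrho+h\Big[\frac12\Delta D+\frac{b\psi''+2(D'-u''/r)\psi'}\psi\Big], \tag{21}
$$

$$
-\Delta\tilde z=D\Delta q-\nabla D\cdot\nabla q-2U_{ij}q_{ij}. \tag{22}
$$

The source in (22) is $O(h)$ for $r\le1$, and it is $-bq''+O(|q'|)$ for $r\ge1$. One integration by parts against the radial Green function, together with (17), gives $|\tilde z|\le Ch|\ln h|$. Lemma 2 then yields

$$
\int\frac{(\psi\mathcal R)^2}{\bar d}=O(h),\qquad \int\frac{(\psi\mathcal R-hb\psi'')^2}{\bar d}=o(h). \tag{23}
$$

The first estimate is not $o(h)$, so the layer must be allowed to relax. Define $n_2\in\mathcal D$ by

$$
H_{\rm loc}(n_2,n)=-\langle\mathcal R,n\rangle\qquad\text{for all }n\in\mathcal D. \tag{24}
$$

By (19) and (23), $H_{\rm loc}[n_2]=O(h)$.

**Lemma 5.** *We have $\|n_2\|_*=o(\sqrt h)$ and $H_{\rm loc}[n_2]=\frac\pi{12}h\,b(\pi)^2+o(h)$.*

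*Proof.* Test (24) with a fixed $n\in C_c^\infty(B)$ of zero mass. The gradient term is $O(h)$ and the right side is $O(h\ln h)$. Hence every weak limit of $n_2/\sqrt h$ vanishes, and Lemma 4 gives the first claim.

Write $n_2=2\psi f$ and $f(R-\delta X)=(\delta/\pi)^{1/2}y_h(X)$. By (19), $\int[y_h'^2+(1+|X|)y_h^2]dX$ over $|x|\le1$ is bounded. Test (24) with functions supported in the layer. For $l=0$, their mass $O(\delta^2)$ is removed with a multiple of a fixed interior bump, at a cost $O(\delta^2\sqrt h)=o(h)$. Every weak limit $y$ then solves

$$
\Big(-\frac{d^2}{dX^2}+3\nu^2-X\Big)y=-b(\pi)\,\nu'' .
$$

This operator inherits the coercivity (19), so the solution of finite energy is unique. Substitution shows that it is

$$
y=-\tfrac16b(\pi)(\nu-2X\nu').
$$

By (12) and (23), the rescaled $\psi\mathcal R$ converges strongly in the dual weighted $L^2$ space. Therefore

$$
\frac{H_{\rm loc}[n_2]}h=-\frac{\langle\mathcal R,n_2\rangle}h\to-2\pi b(\pi)\int\nu''y\,dX=\frac{\pi b(\pi)^2}3\big[\nu\nu'-X\nu'^2\big]_{-\infty}^{\infty}=\frac{\pi b(\pi)^2}{12}.\qquad∎
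$$

Set $n=n_1+n_2$. Equations (20) and (24) give $\|(AH-\lambda)n\|_*=o(\sqrt h)$. Also $\|n\|_*^2=\mathcal I+o(\sqrt h)$, and

$$
H[n]-\lambda\|n\|_*^2=\langle\mathcal R,n_1\rangle-\frac\pi{12}h\,b(\pi)^2+o(h). \tag{25}
$$

Because of the gap, the part of $n$ orthogonal to the eigenvectors near $\lambda$ has norm $o(\sqrt h)$ and contributes $o(h)$ to (25). This is the Kato–Temple argument [22]. The shifts are thus the eigenvalues of the form (25) relative to $\mathcal I$, up to $o(h)$. The construction is linear in $U$, so polarization covers multiple eigenvalues. It remains to show that (25) equals $h(\alpha L+\beta)+o(h)$.

### 4.3 EVALUATION OF THE SHIFT

Define

$$
\begin{aligned}
\kappa&=(6u''-2D)/r,\\
F_1&=b\,(u''+D-2u'/r)+u'(b'-4D'+2\kappa),\\
F_2&=(bD)'+(\kappa-2D')D,\\
F_3&=u'(\Delta D-D)-(bD)'+(D'-\kappa)D,\\
Z&=2w_{ij}U_{ij}+\nabla w\cdot\nabla D .
\end{aligned}
$$

We pair (21) with $n_1$. The term $\varrho$ contributes $O(\delta^4)$. In the terms $\tilde z$, $qD$ and $h\Delta D/2$, we may replace $n_1$ by $\sigma1_B$, with error $O(\delta h\ln h)$. Multiplying (22) by $w$ and moving all derivatives off $q-q_\infty$ gives

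$$
-\int_B\sigma\tilde z=\int_B(q-q_\infty)(Z+\sigma D)+o(h).
$$

The exterior part is negligible here by (17). The last term of (21) is integrated by parts:

$$
-\int(2u'\psi'+D\psi)\big[b\psi''+2(D'-u''/r)\psi'\big]r^2dr=\int\big(F_1\psi'^2+F_2\psi\psi'\big)r^2dr .
$$

Proposition 3 now gives $\langle\mathcal R,n_1\rangle/h=S_1+S_2+S_3+o(1)$, where

$$
\begin{aligned}
S_1&=\frac14\int_B(T-T_\pi)Z+\frac14\int_B(\ln P-1-T_\pi)\sigma D,\\
S_2&=-\frac14\int_B(\ln P+L)(Z+\sigma D)+\frac14\mathrm{Pf}\!\int_B\frac{P'^2F_1}P+\frac\pi4\Big(L+\frac13\Big)F_1(\pi),\\
S_3&=\frac12\int_B(\sigma\Delta D+P'F_2).
\end{aligned}
$$

To simplify these terms, we use four identities. They follow from (4), from $P''=-P-2P'/r$, and from $D=u''+2u'/r-\ell u/r^2$:

$$
\begin{aligned}
\sigma&=-P'u'-PD,\\
\sigma'&=P(u'-D')+P'(2u'/r-u''-D),\\
\lambda D&=(\Delta+1)\sigma=P(2u''-\Delta D)+P'(\kappa-3D'),\\
2\ell(u/r)'/r&=b'-D'+\kappa .
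\end{aligned} \tag{26}
$$

Below, terms outside integrals are evaluated at $r=\pi$. There $\sigma=u'/\pi$, and the angular integral of $\xi\cdot\nabla\sigma$ is $2u'u''/\pi$.

*The term $S_1$.* Since $w=\sigma-\lambda U$ and $(\Delta+1)\sigma=\lambda D$,

$$
Z=(\Delta+1)(\xi\cdot\nabla\sigma)-\lambda\Delta|\xi|^2 .
$$

Green's identity and (7) give

$$
\int_B(T-T_\pi)(\Delta+1)(\xi\cdot\nabla\sigma)=\int_B(\ln P-T_\pi)\,\xi\cdot\nabla\sigma+\frac83u'u'' .
$$

We combine $\xi\cdot\nabla\sigma+\sigma D=\nabla\cdot(\sigma\xi)$ and apply (13), using $-P'u'=\sigma+PD$ and $\mathrm{Pf}\int_BP'^2/P=\pi T_\pi$. The result is

$$
S_1=-\frac\lambda4\int_B(T-T_\pi)\Delta|\xi|^2+\frac14\int_B\frac{\sigma^2-\pi^2\sigma(\pi)^2P'^2}P+\frac23u'u'' . \tag{27}
$$

*The term $S_2$.* We have $Z+\sigma D=\nabla\cdot V-2\lambda\Theta$, with

$$
V_i=2U_{ij}\sigma_j-D\sigma_i-\lambda D\xi_i .
$$

By (26), the angular integral of $V_r$ is

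$$
b\sigma'+(b'-D'+\kappa)\sigma-\lambda Du'=-P'F_1+PF_3 .
$$

When (13) is applied, the finite parts cancel, and so do the terms $LF_1$. Hence

$$
S_2=\frac\lambda2\int_B(\ln P+L)\Theta+\frac14\int_BP'F_3+\frac\pi{12}F_1 . \tag{28}
$$

*The remaining integrals.* The first and third identities in (26) give

$$
P'(F_3+2F_2)=-\sigma(\Delta D-D)+\lambda D^2+r^{-2}(r^2P'bD)' .
$$

Green's identity with $(\Delta+1)\sigma=\lambda D$ then yields

$$
S_3+\frac14\int_BP'F_3=\frac\lambda2\int_BD^2+\frac{\pi^2}4(\sigma D'-\sigma'D)-\frac\pi4bD . \tag{29}
$$

*Surface terms.* Put $\Sigma=\pi\sigma'=u''+D-2u'/\pi$. By (26),

$$
F_1=b\Sigma+u'\Big[\frac{4u''}\pi+\frac{2(\ell-2)u'}{\pi^2}-3D'\Big].
$$

We add the surface terms of (25) and (27)–(29). The terms in $D'$ cancel. Using $b+3D=2\Sigma+4u'/\pi$, we obtain

$$
\frac23u'u''+\frac\pi{12}F_1+\frac{\pi^2}4(\sigma D'-\sigma'D)-\frac\pi4bD-\frac\pi{12}b^2=\frac{(\ell+2)u'^2}{6\pi}-\frac\pi6\Sigma^2 .
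$$

This is the last term of (10). The integrals in (27)–(29) supply $\alpha L$ and the rest of $\beta$. Theorem 1 is proved. ∎

## 5. BREATHING MODE

**Corollary 6.** *Every radial TF eigenvalue is simple, and*

$$
\alpha=-\pi\lambda\,u'(\pi)^2<0 .
$$

*Proof.* The eigenvalues are nonnegative because $\rho_0$ is a minimizer, and they are nonzero by Sec. 2.2. For $l=0$, the function $y=Pu'=w'$ satisfies

$$
y''+\frac2ry'+\Big(1-\frac2{r^2}+\frac\lambda P\Big)y=0,\qquad y(\pi)=0 .
$$

If $u'(\pi)=0$, then $y'(\pi)=0$. Near the surface $|y/P|\le C\sup_{[r,\pi]}|y'|$, so Gronwall's inequality forces $y\equiv0$. Thus $u'(\pi)\ne0$ for every mode, which also implies simplicity. ∎

To indicate the size of the coefficients, we evaluated (9) and (10) by hand from truncated power-series solutions of (4). The resulting decimals, here and in Sec. 6.2, are approximations without certified error bounds, and no proof uses them.

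With $t=r^2/\pi^2$, the breathing mode is

$$
u'\approx r\,(1+0.2825t+0.0953t^2+0.0307t^3+0.0094t^4+\cdots).
$$

In physical units, its frequency is

$$
\Omega_B^2\approx3.755\,\frac{GM}{R_{\rm TF}^3}\,\big[1-h(3.64L-6.9)\big]. \tag{30}
$$

The variational formula of Ref. [4] has the leading coefficient $3\pi^2/[2(\pi^2-6)]\approx3.826$ and no correction term.

## 6. ANISOTROPIC MODES

### 6.1 SIGN OF THE CORRECTION

**Corollary 7.** *For every $l\ge2$, the lowest TF eigenvalue is simple and $\alpha>0$.*

*Proof.* Let $A_0=-\nabla\cdot P\nabla$ on $B$. In this sector the norm of $\mathcal G$ on $B$ is $\pi^2/z_l^2$, where $z_l>4.49$ is the first zero of the spherical Bessel function $j_{l-1}$. Hence $\|\mathcal G\|<1/2$.

The operator $(1-\mathcal G)^{-1}A_0^{-1}$ is compact and has a positive radial kernel. By the Perron–Frobenius theorem, the lowest mode is simple and has $\sigma,u,w>0$.

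Equation (5) and the monotonicity of $P$ give $-r^2u'\le\ell\int_r^\pi u\,dr_1$. By Gronwall's inequality,

$$
u(r)\le u(\pi)\,\frac{l(\pi/r)^{l+1}+(l+1)(r/\pi)^l}{2l+1}. \tag{31}
$$

In particular, $u(\pi)>0$. Put $s=\pi u'(\pi)/u(\pi)$. Equations (4) and (9) give

$$
s=\pi^2\lambda+\pi^2\frac{w(\pi)}{u(\pi)},\qquad \alpha=\frac{\lambda u(\pi)^2}{2\pi}\,(2\ell s-2s^2-\ell). \tag{32}
$$

We bound $s$ from both sides. The function $\gamma=-P'/r$ decreases from $1/3$ to $1/\pi^2$, and $A_0(r^lY)=l\gamma\,r^lY$. Since $r^l>0$, this implies $A_0\ge l/\pi^2$ in the sector. Therefore $s>\pi^2\lambda>l/2\ge1$.

The trial potential $r^lY$ gives Chandrasekhar's upper bound [17]:

$$
\lambda\le\frac{2l(l-1)}{2l+1}\,\frac{\int_0^\pi\gamma Pr^{2l}dr}{\int_0^\pi Pr^{2l}dr}\le\frac{2l(l-1)}{3(2l+1)} .
$$

The multipole formula for $w$ reads

$$
w(\pi)=\frac{l\,\pi^{-l-1}}{2l+1}\int_0^\pi(-P')\,u\,r^{l+1}dr .
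$$

Inserting (31), integrating by parts and using $\sin r\le\pi-r$, we find

$$
\pi^2\frac{w(\pi)}{u(\pi)}\le\frac{\pi^2(2l^2+l+1)}{2(2l+1)^2}\le\frac{\pi^2}4 .
$$

Thus $1<s<5.1$ for $l=2$, and $1<s<\ell-1$ for $l\ge3$. The quadratic in (32) is positive on these intervals. ∎

Corollaries 6 and 7 imply that the breathing and quadrupole frequencies obey

$$
\frac{\Omega_B}{\Omega_Q}=\Big(\frac{\Omega_B}{\Omega_Q}\Big)_{M=\infty}\Big[1-C_*\,h\ln\frac1h+O(h)\Big],\qquad C_*>0 . \tag{33}
$$

### 6.2 QUADRUPOLE MODE AND THE RATIO OF THE PERIODS

For $l=2$, the power series is

$$
u\approx r^2(1+0.0996t+0.0171t^2+0.0034t^3+0.0007t^4+\cdots).
$$

It gives

$$
\Omega_Q^2\approx1.505\,\frac{GM}{R_{\rm TF}^3}\,\big[1+h(1.48L-3.8)\big],\qquad \frac{\Omega_B}{\Omega_Q}\approx1.579\,\big[1-h(2.56L-5.3)\big]. \tag{34}
$$

The sum rules overestimate both limiting squared frequencies by a little under 2%. These errors nearly cancel in the ratio, which explains why $\sqrt{5/2}\approx1.581$ works so well. For the parameters of Ref. [4], $h\approx7\times10^{-4}\,(10^{14}M_\odot/M)$. At $10^{14}M_\odot$, the correction in (34) lowers the ratio by about 0.4%.

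Correcting the equilibrium state alone does not reproduce these shifts. Proposition 3 shows that, to logarithmic order, both $K$ and the gravitational energy change by $\pi^2hL$. The mean square radius changes by the fraction $\pi^2hL/[2(\pi^2-6)]$. The sum rules of Ref. [3] would then give relative shifts of about $-1.94\,hL$ for $\Omega_B^2$ and $+0.06\,hL$ for $\Omega_Q^2$. The coefficients in (30) and (34) are $-3.64$ and $+1.48$. The difference arises because the true modes are not uniform strains, and (9) depends on the displacement at the surface.

## 7. CONCLUSIONS

We have obtained three results for a self-gravitating BEC of large mass.

First, the kinetic energy and chemical potential are determined beyond the TF approximation without a cutoff, by Eqs. (14) and (18). This settles the kinetic-energy correction left open in Ref. [4].

Second, the Bogoliubov spectrum of each multipole converges to that of the $n=1$ polytrope, with no additional low-lying modes. Equations (8)–(10) give every squared frequency through relative order $1/M$.

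Third, the logarithmic correction softens all radial modes and stiffens the fundamental mode of each multipole $l\ge2$. The ratio of the quadrupole period to the breathing period therefore approaches its limit from below, at the rate $\ln M/M$.

We have shown that the remainder is $o(1/M)$ in relative terms, but we have not bounded it at a given finite mass. The expansion is also not claimed to be uniform in the mode numbers. Modes whose wavelength is comparable to the layer thickness, large amplitudes, and rotating condensates require separate treatment.
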